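\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{exmp}{Example}[section]

\theoremstyle{remark}
\newtheorem{note}{Note}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}

\title{On Minimizers of the Menger and Tangent-Point Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Which loop of a given length is the least curved? Which closed surface of
a given area? If we judge a loop by the fattest tube that fits around it,
the round circle wins. But this thickness sees only the worst spot on the
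loop. Gonzalez and Maddocks \cite{GM} identified it as the least radius of
a circle through three points of the curve, and proposed to average over
all triples instead. The result is the \emph{integral Menger curvature}
$M_p$. Letting two of the three points merge gives the \emph{tangent-point
energy} $E_p$ (see also \cite{BO}), which makes sense for submanifolds of
any dimension $m$. For $p>3$ and $p>2m$ respectively, a bound on these
energies forces self-avoidance and regularity \cite{SSvdM1,SvdM2}.

One expects the absolute minimizers to be round. This is known for a wide
range of O'Hara's knot energies \cite{ACFGH}, for the energy obtained by
maximizing over two of the three points \cite{SvdM1}, and for the
tangent-point energy of curves \cite{Vol}. For $M_p$ the question is left
open in \cite{SSvdM2,SvdM3}, with numerical support from \cite{Her}. For
the tangent-point energy of surfaces there is again numerical evidence
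\cite{YBSC}. We know of no earlier proof for $M_p$ among all closed curves,
or for $E_p$ among all closed submanifolds of a dimension $m\ge2$.

Here we settle both questions. Among simple closed curves of given length
in $\R^n$, the round circle is the only minimizer of $M_p$, for every
$p\ge2$ (Theorem~\ref{menger}). Among closed submanifolds of dimension
$m\ge2$ and given volume, in any codimension, the round sphere is the only
minimizer of $E_p$, for every $p\ge m$ (Theorem~\ref{tangent}). Neither
range can be enlarged, since for smaller $p>0$ the infimum is zero.

Our method for $E_p$ draws on Kusner and Sullivan's treatment \cite{KS} of
Gromov's bound $\pi/2$ for the distortion of a closed curve. They use
closedness to give each point a partner, in two ways. One pairs a point
with its opposite point and studies the curve of differences. The other
combines Crofton's formula with the fact that a projection of a closed curve
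covers its image at least twice. The first pairing has a mean-square
analogue in the Wirtinger estimate we need for $M_p$. The second, applied to
projections onto $\R^m$, gives the bound for $E_p$.

\section{Notation and Definitions}

By a \emph{curve} $\gamma$ we mean a simple closed rectifiable curve in
$\R^n$, $n\ge2$. We write $L$ for its length and parameterize it by
arclength $t\in\R/L\Z$. The points $\gamma(t)$ and $\gamma(t+L/2)$ are
called \emph{opposite}. Integrals over $\gamma$ are taken with respect to
arclength.

\begin{defn}
For distinct points $x,y,z$ spanning a triangle with sides $a,b,c$, let
$$\kappa(x,y,z):=\frac{4\,\mathrm{Area}}{abc}$$
be the curvature of the circle (or line) through them. The \emph{Menger
energy} of a curve is
$$M_p(\gamma):=\int_\gamma\int_\gamma\int_\gamma
\kappa(x,y,z)^p\,dx\,dy\,dz.$$
\end{defn}

By a \emph{closed submanifold} $\Sigma$ we mean a nonempty compact embedded
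$C^1$ submanifold of $\R^n$ without boundary, of dimension $1\le m<n$. It
need not be connected or orientable. We write $|\Sigma|$ for its volume,
$T_x$ for its tangent space at $x$, and
$$\omega_m=\frac{2\pi^{(m+1)/2}}{\Gamma\bigl(\frac{m+1}2\bigr)}$$
for the volume of the unit $m$-sphere.

\begin{defn}
For distinct $x,y\in\Sigma$, let $\sigma(x,y)$ be the sine of the angle
between the chord $y-x$ and $T_x$. Then
$$k(x,y):=\frac{2\sigma(x,y)}{|x-y|}$$
is the reciprocal radius of the $m$-sphere through $y$ which is tangent to
$\Sigma$ at $x$. The \emph{tangent-point energy} is
$$E_p(\Sigma):=\int_\Sigma\int_\Sigma k(x,y)^p\,dx\,dy.$$
\end{defn}

Both energies may be infinite. On a round circle or sphere of radius $R$,
the functions $\kappa$ and $k$ are identically $1/R$.

\begin{note}\label{jensen}
By Jensen's inequality, the means $(M_p/L^3)^{1/p}$ and
$(E_p/|\Sigma|^2)^{1/p}$ are nondecreasing in $p>0$, and for round circles
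and spheres they do not depend on $p$. So if the round shape is the only
minimizer for one exponent, it is the only minimizer for all larger ones.
For a $C^{1,1}$ curve both means tend, as $p\to\infty$, to
$\sup\kappa=\sup k$, the reciprocal of the largest radius of an embedded
tube \cite{GM,CKS}.
\end{note}

\section{Opposite Points on Curves}

Kusner and Sullivan show that a curve of length $2\pi$ has two opposite
points at distance at most $2$. Their reason is that the difference of
opposite points traces an antipodally symmetric curve of bounded speed. We
need a mean-square version of this fact.

\begin{defn}
The \emph{moment of inertia} of a curve with centroid $o$ is
$$I(\gamma):=\int_\gamma|x-o|^2\,dx.$$
\end{defn}

That circles maximize $I$ is a classical consequence of Wirtinger's
inequality; see \cite{Luk,ACFGH} for more general statements about chords.
We give a proof which keeps track of the remainder.

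\begin{prop}\label{inertia}
If $\gamma$ has length $2\pi$, there is a round unit circle $c$,
parameterized by arclength, such that
$$I(\gamma)\le2\pi-\frac1{35}\int_0^{2\pi}|\gamma'-c'|^2\,dt.$$
\end{prop}

\begin{proof}
Put the centroid at the origin, and write $\gamma=f+g$ with
$$f(t)=\tfrac12\bigl(\gamma(t)-\gamma(t+\pi)\bigr),\qquad
g(t)=\tfrac12\bigl(\gamma(t)+\gamma(t+\pi)\bigr).$$
The curve of differences $f$ is antipodally symmetric, so it has only odd
Fourier modes. The curve of midpoints $g$ has only nonzero even modes. Let
$e$ consist of the modes $\pm1$ of $f$, and set
$\eta:=\int|\gamma'-e'|^2$. Then $\int|e|^2=\int|e'|^2=2\pi-\eta$. All modes
of $(f-e)+g$ have frequency at least $2$, so
\begin{equation}\label{wirt}
I(\gamma)\le(2\pi-\eta)+\tfrac14\eta=2\pi-\tfrac34\eta.
\end{equation}

After shifting the parameter we can write $e=a\cos t\,u+b\sin t\,v$, where
$u,v$ are orthonormal and $a,b\ge0$. Take $c=\cos t\,u+\sin t\,v$. Then
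$$a^2+b^2=2-\eta/\pi,\qquad \int|\gamma'-c'|^2=4\pi-2\pi(a+b).$$
By \eqref{wirt} it is enough to show that the last integral is at most
$26\eta$. This is clear if $\eta>\pi$, so assume $\eta\le\pi$.

Since $|e'|\le\sqrt2$ and $|\gamma'|=1$, we have
$\bigl||e'|^2-1\bigr|\le(1+\sqrt2)\,|e'-\gamma'|$. The coefficient of
$\cos2t$ in $|e'|^2$ is $(b^2-a^2)/2$, so
$$\frac\pi4(a^2-b^2)^2\le\int\bigl(|e'|^2-1\bigr)^2\le6\eta.$$
As $(a+b)^2\ge a^2+b^2\ge1$, this gives $(a-b)^2\le24\eta/\pi$, and hence
$(a+b)^2\ge4-26\eta/\pi$. Finally $a+b\le2$, so
$a+b\ge(a+b)^2/2\ge2-13\eta/\pi$, as required.
\end{proof}

\section{The Menger Energy}

We will bound $M_2$ from below in terms of the moment of inertia. The link
is the field $K(z):=z/|z|^2$. Melnikov \cite{Mel} found the following
identity in the plane. It involves only three points, so it holds in any
$\R^n$.

\begin{lem}\label{melnikov}
For distinct $x,y,z\in\R^n$,
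\begin{multline*}
\tfrac12\,\kappa(x,y,z)^2=K(y-x)\cdot K(z-x)\\
+K(z-y)\cdot K(x-y)+K(x-z)\cdot K(y-z).
\end{multline*}
\end{lem}

\begin{proof}
By the law of cosines, the term belonging to the vertex opposite the side
$a$ equals $a^2(b^2+c^2-a^2)/2(abc)^2$. By Heron's formula, the three
numerators add up to $16\,\mathrm{Area}^2$.
\end{proof}

Integrating the lemma should express $M_2$ through the $L^2$ norm of the
field generated by the curve. But $K$ is not integrable, and a finite term
is left over on the diagonal. This computation goes back to Melnikov and
Verdera \cite{MV}, and Tolsa and Verdera \cite{TV} found the exact diagonal
term for planar measures. We repeat it in the form we need, and then test
the field against the position vector.

We use one fact from geometric measure theory \cite[\S11]{Sim}. Let $F$ be
a Borel subset of a curve, and let $\mu$ be length measure on $F$. Then for
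$\mu$-almost every $y$, the rescaled measures
$$\mu_{y,\epsilon}(S):=\mu(y+\epsilon S)/\epsilon$$
converge as $\epsilon\to0$, against compactly supported continuous
functions, to length measure on a line through the origin.

\begin{prop}\label{virial}
For any curve $\gamma$ of length $L$,
$$M_2(\gamma)\ge\frac{3L^4}{2I(\gamma)}-2\pi^2L.$$
\end{prop}

\begin{proof}
Put the centroid at the origin. For an integer $j$, let $F_j$ be the closed
set of points $y\in\gamma$ such that, for all $r>0$, the length of $\gamma$
within distance $r$ of $y$ is at most $jr$. By the fact just quoted, the
sets $F_j$ increase to almost all of $\gamma$. Fix $j$, let $\mu$ be length
measure on $F_j$, and let $\ell$ be its total mass. For $y\in F_j$ and
$r>0$ we have
\begin{equation}\label{tail}
\int_{|x-y|>r}\frac{d\mu(x)}{|x-y|^2}\le\int_r^\infty\frac{2j\,ds}{s^2}
=\frac{2j}r.
\end{equation}
Consider the truncated field
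$$R_\epsilon(x):=\int_{|y-x|>\epsilon}K(y-x)\,d\mu(y).$$

First we bound its norm from below. Since $K$ is odd and $K(z)\cdot z=1$,
interchanging $x$ and $y$ gives
$$\int R_\epsilon(x)\cdot x\,d\mu(x)
=-\frac12\iint_{|x-y|>\epsilon}d\mu(x)\,d\mu(y)
\longrightarrow-\frac{\ell^2}2.$$
So the Cauchy--Schwarz inequality yields
\begin{equation}\label{below}
\liminf_{\epsilon\to0}\int|R_\epsilon|^2\,d\mu\ge\frac{\ell^4}{4I(\gamma)}.
\end{equation}

Next we bound the norm from above. The quantity $\int|R_\epsilon|^2\,d\mu$
is the integral of $K(y-x)\cdot K(z-x)$ over the triples with
$|y-x|>\epsilon$ and $|z-x|>\epsilon$. Those with $|y-z|>\epsilon$ form a
set invariant under all permutations. By Lemma~\ref{melnikov}, they
contribute one sixth of the integral of $\kappa^2$ over this set, which is
at most $M_2(\gamma)/6$. The other triples contribute
$\int d_\epsilon(y)\,d\mu(y)$, where
$$d_\epsilon(y):=\iint K(y-x)\cdot K(z-x)\,d\mu(x)\,d\mu(z),$$
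the integral being over
$|z-y|\le\epsilon<\min\bigl(|x-y|,|x-z|\bigr)$.

On this domain $|x-y|\le2|x-z|$, so the integrand is at most $2/|x-y|^2$ in
absolute value. By \eqref{tail}, for any $\Lambda\ge1$ the part of
$d_\epsilon(y)$ with $|x-y|>\Lambda\epsilon$ is at most $4j^2/\Lambda$ in
absolute value. In particular $|d_\epsilon|\le4j^2$.

Now $d_\epsilon(y)$ is unchanged if we replace $\mu$, $y$ and $\epsilon$ by
$\mu_{y,\epsilon}$, $0$ and $1$. On the part where $|x|\le\Lambda$, the
rescaled integrand is bounded and compactly supported. Its discontinuities
form a null set for the product of two copies of length measure on a line.
Letting first $\epsilon\to0$ and then $\Lambda\to\infty$, we see that for
almost every $y$ the number $d_\epsilon(y)$ tends to its value for a
straight line. That value is
$$\int_{-1}^1\int_{|x|>1,\ |x-z|>1}\frac{dx\,dz}{x(x-z)}
=4\int_0^1\frac{\log(1+z)}z\,dz=\frac{\pi^2}3.$$
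By dominated convergence,
\begin{equation}\label{above}
\limsup_{\epsilon\to0}\int|R_\epsilon|^2\,d\mu
\le\frac{M_2(\gamma)}6+\frac{\pi^2\ell}3.
\end{equation}
Combine \eqref{below} with \eqref{above}, and let $j\to\infty$, so that
$\ell\to L$.
\end{proof}

\begin{thm}\label{menger}
For any $p\ge2$ and any curve $\gamma\subset\R^n$ of length $L$,
$$M_p(\gamma)\ge(2\pi)^pL^{3-p},$$
with equality only for a round circle. Moreover, if $L=2\pi$, there is a
round unit circle $c$, parameterized by arclength, with
$$\int_0^{2\pi}|\gamma'-c'|^2\,dt\le M_2(\gamma)-8\pi^3.$$
\end{thm}

\begin{proof}
Rescale so that $L=2\pi$, and write $I(\gamma)=2\pi-d$. By
Proposition~\ref{virial},
$$M_2(\gamma)\ge\frac{24\pi^4}{2\pi-d}-4\pi^3\ge8\pi^3+6\pi^2d.$$
Proposition~\ref{inertia} gives $35d\ge\int|\gamma'-c'|^2$, and
$6\pi^2>35$. This proves the last assertion, and with it the case $p=2$.
Larger $p$ follow from Note~\ref{jensen}.
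\end{proof}

The same conclusion follows for the intermediate energy studied in
\cite{SSvdM2}, in which one of the three integrals becomes a supremum.

\begin{cor}
For $p\ge2$, the round circle is the only minimizer of
$\iint\sup_z\kappa(x,y,z)^p\,dx\,dy$ among curves of given length.
\end{cor}

\begin{proof}
This energy is at least $M_p(\gamma)/L$, with equality for a circle.
\end{proof}

\begin{note}
We used the assumption that $\gamma$ is simple to know that the limiting
lines have multiplicity one. It cannot be dropped: a segment traversed back
and forth has $M_p=0$.
\end{note}

\section{Pairs of Points in Integral Geometry}

A submanifold of higher dimension has no opposite points, so we turn to the
other pairing from \cite{KS}. Two points will be partners if they have the
same image under a random linear map to $\R^m$. Gaussian maps are easier to
compute with than orthogonal projections.

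Let $A\colon\R^n\to\R^m$ have independent standard normal entries, and write
$\Ex$ for the expectation. For $x\in\Sigma$ let $J_A(x)$ be the absolute
value of the determinant of $A|T_x$, in orthonormal bases. For each $x$ it
has the same distribution as $\Delta$, the absolute determinant of an
$m\times m$ standard Gaussian matrix. Put $D_q:=\Ex\,\Delta^q$.

\begin{lem}\label{moments}
We have $(8\pi)^{m/2}D_{m-1}/D_m=\omega_m$.
\end{lem}

\begin{proof}
Gram--Schmidt orthogonalization shows that $\Delta$ is distributed as the
product of the lengths of independent standard Gaussian vectors in
$\R^1,\dots,\R^m$. Thus
$$D_q=\prod_{i=1}^m2^{q/2}\,
\frac{\Gamma\bigl(\frac{i+q}2\bigr)}{\Gamma\bigl(\frac i2\bigr)},
\qquad\text{and so}\qquad
\frac{D_m}{D_{m-1}}=2^{m/2}\,\frac{\Gamma(m)}{\Gamma\bigl(\frac m2\bigr)}.$$
Now apply the duplication formula
$\sqrt\pi\,\Gamma(m)=2^{m-1}\Gamma(\frac m2)\Gamma(\frac{m+1}2)$.
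\end{proof}

For $v\in\R^m$, the \emph{fiber} of $(A,v)$ is the set of $x\in\Sigma$ with
$Ax=v$. We call it \emph{regular} if $J_A>0$ at each of its points. For
every $A$, the area formula shows that almost every fiber is regular. A
regular fiber is finite. It has an even number of points, because the map
$A|\Sigma$ is not onto $\R^m$ and hence has degree zero modulo $2$. So
\emph{no point of a regular fiber is alone}.

\begin{defn}
For a regular fiber, set
$$P(A,v):=\sum_xJ_A(x)^{m-2},\qquad
Q(A,v):=\sum_{x\ne y}\frac{J_A(x)^{m-1}}{J_A(y)}.$$
The first sum is over the points of the fiber, and the second is over its
ordered pairs of distinct points.
\end{defn}

The weights are chosen so that $P$ averages to a multiple of the volume, as
in Crofton's formula, while the average of $Q$ is controlled by the energy.
Two-point formulas of this kind are classical, both in integral geometry
\cite{Poh} and as Kac--Rice formulas \cite{AW}. We need only an inequality,
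which we can prove directly for $C^1$ submanifolds.

\begin{prop}\label{crofton}
For any closed submanifold $\Sigma$ of dimension $m$,
\begin{align}
\Ex\int_{\R^m}P(A,v)\,dv&=D_{m-1}\,|\Sigma|,\label{onept}\\
\Ex\int_{\R^m}Q(A,v)\,dv&\le(8\pi)^{-m/2}D_m\,E_m(\Sigma).\label{twopt}
\end{align}
\end{prop}

\begin{proof}
By the area formula, $\int P\,dv$ is the integral of $J_A^{m-1}$ over the
part of $\Sigma$ where $J_A>0$. Taking expectations gives \eqref{onept}.

For $\rho>0$, let $Q_\rho$ be the part of the sum $Q$ with $|x-y|>\rho$. By
monotone convergence, it suffices to prove \eqref{twopt} for $Q_\rho$. Let
$b_\epsilon$ be the volume of a ball of radius $\epsilon$ in $\R^m$. Fix
$A$, and a point $x$ whose fiber is regular. The map $A|\Sigma$ is a $C^1$
diffeomorphism near each point of that fiber, so
$$\sum_{\substack{Ay=Ax\\ |x-y|>\rho}}\frac1{J_A(y)}
\le\liminf_{\epsilon\to0}\frac1{b_\epsilon}
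\int_{|x-y|>\rho}\one\bigl[|A(y-x)|<\epsilon\bigr]\,dy.$$
Multiply by $J_A(x)^m$ and integrate over such $x$. By the area formula,
the left side becomes $\int Q_\rho\,dv$. Taking expectations, and using the
theorems of Fatou and Tonelli, we get
\begin{equation}\label{fatou}
\Ex\int Q_\rho\,dv\le\liminf_{\epsilon\to0}
\iint_{|x-y|>\rho}h_\epsilon(x,y)\,dx\,dy,
\end{equation}
where
$$h_\epsilon(x,y):=\frac1{b_\epsilon}\,
\Ex\Bigl(J_A(x)^m\,\one\bigl[|A(y-x)|<\epsilon\bigr]\Bigr).$$

Write $y-x=ru$ with $|u|=1$. Decompose $A=A_0+wu^{\mathsf T}$, where $w=Au$
and $A_0u=0$. Then $w$ is a standard Gaussian vector in $\R^m$, independent
of $A_0$. Hence
$$h_\epsilon(x,y)=\frac{(2\pi)^{-m/2}}{b_\epsilon}\int_{|w|<\epsilon/r}
\Ex\bigl(J_{A_0+wu^{\mathsf T}}(x)^m\bigr)\,e^{-|w|^2/2}\,dw.$$
The expectation here, taken over $A_0$, is continuous in $w$. For $|w|\le1$
it is bounded independently of $x$ and $u$. So the functions $h_\epsilon$
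are uniformly bounded for $\epsilon<\rho<r$, and they converge to
$$(2\pi)^{-m/2}\,r^{-m}\,\Ex\bigl(J_{A_0}(x)^m\bigr).$$

The map $A_0$ is the orthogonal projection to $u^\perp$, followed by a
standard Gaussian map on $u^\perp$. Let $a\in\R^m$ list the inner products
of $u$ with an orthonormal basis of $T_x$. The projected basis has Gram
determinant
$$\det(\mathrm{Id}-aa^{\mathsf T})=1-|a|^2=\sigma(x,y)^2.$$
Thus $J_{A_0}(x)$ is distributed as $\sigma(x,y)\Delta$, and
$$\lim_{\epsilon\to0}h_\epsilon(x,y)
=(2\pi)^{-m/2}D_m\,\frac{\sigma(x,y)^m}{r^m}
=(8\pi)^{-m/2}D_m\,k(x,y)^m.$$
Dominated convergence in \eqref{fatou} now gives \eqref{twopt}.
\end{proof}

\section{The Tangent-Point Energy}

It remains to compare $Q$ with $P$. This can be done one fiber at a time.

\begin{lem}\label{fiber}
Every regular fiber satisfies $Q\ge P$. If $m\ge2$, equality holds only when
the fiber is empty or consists of two points with the same Jacobian.
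\end{lem}

\begin{proof}
Suppose the fiber has $N>0$ points, with Jacobians $a_1,\dots,a_N$. Grouping
terms by unordered pairs, we find
$$Q-(N-1)P=\sum_{i<j}
\frac{(a_i-a_j)\bigl(a_i^{m-1}-a_j^{m-1}\bigr)}{a_ia_j}\ge0.$$
Both claims follow, since $N\ge2$ and $P>0$.
\end{proof}

\begin{thm}\label{tangent}
For any closed submanifold $\Sigma\subset\R^n$ of dimension $m$ and any
$p\ge m$,
$$E_p(\Sigma)\ge\omega_m^{p/m}\,|\Sigma|^{2-p/m}.$$
Round $m$-spheres give equality, and for $m\ge2$ nothing else does.
\end{thm}

\begin{proof}
The right side is the energy of a round sphere of volume $|\Sigma|$, so by
Note~\ref{jensen} we may take $p=m$. Proposition~\ref{crofton} and
Lemmas~\ref{fiber} and~\ref{moments} give
$$E_m(\Sigma)\ge(8\pi)^{m/2}\,\frac{D_{m-1}}{D_m}\,|\Sigma|
=\omega_m|\Sigma|.$$

Now suppose that $m\ge2$ and equality holds. Then $Q=P$ for almost every
$(A,v)$. We claim that every linear map $A$ has the following property.
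\begin{itemize}
\item[$(*)$] If $x\ne y$ lie in one fiber and $J_A(x),J_A(y)>0$, then
$J_A(x)=J_A(y)$, and the fiber has no third point.
\end{itemize}
By the implicit function theorem, a point of a fiber with positive Jacobian
persists, and moves continuously, under small changes of $(A,v)$. If
$J_A(x)\ne J_A(y)$, then Lemma~\ref{fiber} gives $Q>P$ for all nearby
regular fibers, a set of positive measure. If there is a third point $z$,
choose $A'$ near $A$ with $J_{A'}(z)>0$. The fiber of $(A',A'z)$ has three
points with positive Jacobian, so again $Q>P$ on a set of positive measure.
This proves $(*)$.

Next we show that $\Sigma$ lies in an affine subspace of dimension $m+1$.
Let $x,y$ realize the diameter of $\Sigma$, so that $y-x$ is perpendicular
to both $T_x$ and $T_y$. Suppose there is a vector $w\in T_y$ which is not
in $T_x$. Then some $A$ is invertible on $T_x$ and annihilates both $y-x$
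and $w$. It has $J_A(x)>0=J_A(y)$. Perturb it, among the maps annihilating
$y-x$, to make $J_A(y)$ small and positive. This contradicts $(*)$, so
$T_x=T_y$.

Let $W=x+T_x+\R(y-x)$. If $\Sigma$ had a point $z\notin W$, some $A$ would
be invertible on $T_x$ and annihilate both $y-x$ and $z-x$. This also
contradicts $(*)$. Hence $\Sigma$ is a closed hypersurface in $W$.

As such it bounds a compact region $\Omega\subset W$, with outward unit
normal $\nu$. (If $\Sigma$ is disconnected, we take the points which it
encloses an odd number of times.) We claim that
\begin{equation}\label{symm}
\nu_x\cdot(x-y)=\nu_y\cdot(y-x)\qquad\text{for all }x,y\in\Sigma.
\end{equation}
First suppose that the line through $x$ and $y$ is transverse to $\Sigma$ at
both points. Choose $A$ whose fibers in $W$ are the lines parallel to it.
Then $J_A(x)$ and $J_A(y)$ are the same positive multiple of
$|\nu_x\cdot(x-y)|$ and $|\nu_y\cdot(y-x)|$. By $(*)$ these are equal, and
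the line meets $\Sigma$ nowhere else. So it meets $\Omega$ in the segment
from $x$ to $y$. Both sides of \eqref{symm} are therefore positive, and
hence equal.

If the line is transverse at $x$ but not at $y$, tilt it slightly about $y$
to make it transverse there. It still crosses $\Sigma$ transversely near
$x$, and \eqref{symm} follows by passing to the limit. If the line is
tangent at both points, both sides vanish. This proves \eqref{symm}.

Finally, put the centroid of $\Sigma$ at the origin and average \eqref{symm}
over $y$. By the divergence theorem, $\int_\Sigma\nu_y\,dy=0$ and
$\int_\Sigma\nu_y\cdot y\,dy>0$. So $\nu_x\cdot x$ is a positive constant
$R$. At the points of $\Sigma$ nearest to and farthest from the origin, $x$
is parallel to $\nu_x$, and thus $|x|=R$. Hence $\Sigma$ lies in the sphere
of radius $R$ in $W$. Being open and closed there, it is the whole sphere.
\end{proof}

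\begin{note}
For $m=1$ the inequality $E_1\ge2\pi L$ is due to Volkmann \cite{Vol}, who
proved it by a different method. In that case every smooth convex plane
curve gives equality. This matches Lemma~\ref{fiber}, where for $m=1$ the
two Jacobians need not agree. Our theorem shows that in higher dimensions
the sphere is singled out already at the borderline exponent.
\end{note}

\section{Energies with Small Exponents}

One family of examples shows that both theorems fail for all smaller
exponents. For $\ell\ge2$, let $\Sigma_\ell\subset\R^{m+1}$ be the set of
points at distance $1$ from a segment of length $\ell$. This is a convex
$C^{1,1}$ hypersurface, with volume comparable to $\ell$. Each of its points
touches an inscribed unit ball, so $k\le1$. Below, $C$ denotes constants
independent of $\ell$.

\begin{exmp}
Let $\frac12<p<m$. If $x$ lies on the cylindrical part of $\Sigma_\ell$,
then all of $\Sigma_\ell$ is within distance $2$ of the tangent plane at
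$x$. So $k(x,y)\le4/|x-y|^2$, and $\int k(x,y)^p\,dy\le C$. The two caps
have bounded volume, and for $x$ in a cap the same integral is at most
$C\ell$. Thus $E_p(\Sigma_\ell)\le C\ell$, and
$$\frac{E_p(\Sigma_\ell)}{|\Sigma_\ell|^{2-p/m}}
\le C\ell^{p/m-1}\longrightarrow0.$$
This ratio is scale invariant. With Note~\ref{jensen}, it follows that for
every $0<p<m$ the infimum of $E_p$ at fixed volume is zero.
\end{exmp}

\begin{exmp}
Take $m=1$, so that $\Sigma_\ell$ is a stadium curve, and let $1<p<2$. Here
$\kappa\le\sup k\le1$. An inscribed triangle with sides $a\le b\le c$ fits
in a $2\times c$ rectangle, so its area is at most $c$. Since $b\ge c/2$,
we get $\kappa\le8/(ac)$.

Label the vertices so that $a=|x-y|$ and $c=|x-z|$. A disk of radius $r$
contains length at most $Cr$ of the curve. So for fixed $x$ and $z$, the
integral of $\kappa^p$ over the admissible $y$ is at most $C\min(c,1/c)$.
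Integrating over $z$ and $x$ gives $M_p\le C\ell\log\ell=o(\ell^{3-p})$.
Hence for every $0<p<2$ the infimum of $M_p$ at fixed length is zero.
\end{exmp}

\section{Energies with Decoupled Exponents}

Blatt and Reiter \cite{BR} generalized the Menger energy by giving the area
and the side lengths of the triangle independent exponents. The integrand
is then no longer constant on a circle, so Jensen's inequality loses
something, and our argument does not apply. We have no proof of the
following, but expect it to hold.

\begin{conj}
For $\frac73<q<\frac83$, the round circle is the only minimizer of
$\iiint\mathrm{Area}^2/(abc)^q$ among curves of given length.
\end{conj}

\begin{note}
Theorem~\ref{menger} is the corresponding statement for $q=2$. One route to
the conjecture would be a replacement for Lemma~\ref{melnikov} which writes
the weighted integrand as a symmetrized product of two-point kernels.
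\end{note}

\end{document}
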